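\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\CC}{{\bf C}}
\newcommand{\R}[1]{{\bf R}^{#1}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\p}{\partial}
\newcommand{\w}[1]{\widetilde{#1}}

\begin{document}

\title{\bf Analytic actions of supersoluble Lie groups on manifolds of
every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every simply connected supersoluble Lie group of
dimension at most $n$ acts effectively and real analytically on every
stably parallelizable $n$-manifold, and on every $n$-manifold when
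$n\le3$. So does every connected Lie group of triangular polynomial
transformations of $\R n$, and the manifold is then filled, up to a
nowhere dense set, by invariant copies of $\R n$. For the group of
triangular matrices of order $n+1$ this extends Turiel's theorem on
surfaces, and it has a converse: a simply connected closed
$n$-manifold carries an effective analytic action of that group if and
only if it is stably parallelizable.
\end{abstract}

\section*{Introduction}

Throughout, $M$ is a connected, second countable, real analytic
manifold of dimension $n\ge1$ without boundary. Lie groups are
connected, and the Lie algebra of $G$ is written $\ca G$. An action is
{\em analytic} if the map $G\times M\to M$ is real analytic, and {\em
effective} if only the identity acts trivially. The group $G$ is {\em
supersoluble} if $\ca G$ has a full flag of ideals. All nilpotent
groups are supersoluble.

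The question studied here is whether a given supersoluble group has an
effective analytic action on a given manifold.

Smooth actions are plentiful: many solvable groups act with support in
a ball, and hence act on all manifolds of a given dimension (Hirsch
\cite{Hi11}). An analytic action is determined by its germ at any
point, and so it is much more closely tied to the topology of $M$. For
instance, the affine group of the line acts without fixed points on
every compact surface (Lima \cite{Li64}, Plante \cite{Pl86}), whereas
Hirsch and Weinstein \cite{HW01} proved that a supersoluble group
acting analytically must fix a point unless the Euler characteristic
vanishes. Further restrictions are found in Turiel \cite{Tu03} and
Hirsch \cite{Hi10,Hi11}.

There are few general existence theorems. Turiel \cite{Tu03} showed,
by blowing up fixed points, that the connected triangular subgroup
$ST_\circ(3,\RR)$ of $SL(3,\RR)$ acts effectively and analytically on
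all compact surfaces, and Hirsch \cite{Hi10} conjectured the same for
noncompact ones. Hirsch and Robbin (see \cite[Theorem 2.1]{Hi11})
showed that vector groups act effectively and analytically on all
manifolds of dimension at least $2$; the orbits of their actions have
dimension at most $1$. On open parallelizable manifolds, Hirsch
\cite{Hi11} obtains actions of Lie algebras by pulling back along
immersions, but the vector fields need not be complete. Zung and Minh
\cite{ZM14} study nondegenerate actions of $\R n$ on $n$-manifolds,
and leave the existence of totally hyperbolic ones open already for
lens spaces.

To state our results, write $\p_i=\p/\p x_i$ and let $\ca J_n$ be the
Lie algebra of vector fields on $\R n$ of the form
\begin{equation}\label{eq:tri}
X=\sum_{i=1}^n\bigl(c_ix_i+p_i(x_1,\dots,x_{i-1})\bigr)\,\p_i ,
\end{equation}
where the $c_i$ are constants and the $p_i$ are polynomials. These
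fields are complete. By a {\em triangular group on $\R n$} we mean the
Lie transformation group generated by a finite dimensional subalgebra
of $\ca J_n$. The fields in $\ca J_n$ of degree at most $1$ generate a
group $B_n$ of affine maps, isomorphic to $ST_\circ(n+1,\RR)$.

Call $M$ {\em split} if $TM\oplus\RR$ is a sum of real line bundles.
Stably parallelizable manifolds are split. Among them are all homotopy
spheres \cite{KM63}, all orientable hypersurfaces of Euclidean space,
and a finite cover of each closed hyperbolic manifold \cite{Su79}.

Every manifold of dimension $n\le3$ is split. Indeed, in these
dimensions a bundle of rank $n+1$ is determined by $w_1$ and $w_2$,
and Wu's formula gives $w_2(M)=w_1(M)^2$. If $L$ is the orientation
bundle, it follows that $TM\oplus\RR$ is $3L$ for $n=2$ and
$3L\oplus\RR$ for $n=3$.

Here is the main theorem.

\begin{theorem}\label{th:main}
Let $M$ be a split $n$-manifold and $G$ a triangular group on $\R n$.
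Then $G$ has an effective analytic action on $M$. There is a dense
open set in $M$ whose components are invariant, relatively compact,
and equivariantly analytically diffeomorphic to $\R n$. If $M$ is
compact, these components are finite in number and can be made
arbitrarily small.
\end{theorem}

Every simply connected supersoluble group of dimension $k$ is a simply
transitive triangular group on $\R k$ (Lemma \ref{th:shadow} below).
Letting it act on the first $k$ coordinates of $\R n$, we obtain:

\begin{corollary}\label{th:cor1}
Every simply connected supersoluble Lie group of dimension at most $n$
acts analytically on every split $n$-manifold, freely on a dense open
set.
\end{corollary}

The next result shows that Theorem \ref{th:main} needs a hypothesis of
this kind on the tangent bundle. It also gives a fixed point theorem
with no assumption on the Euler characteristic.

\begin{theorem}\label{th:converse}
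Suppose that $B_n$ acts effectively and analytically on a compact
$n$-manifold $M$. Then $TM$ is stably isomorphic to a sum of real line
bundles, and the action has a fixed point.
\end{theorem}

\begin{corollary}\label{th:cor2}
Let $M$ be a compact $n$-manifold with $H^1(M;\ZZ/2)=0$. The following
are equivalent:
\begin{description}
\item[(a)] $ST_\circ(n+1,\RR)$ acts effectively and analytically on $M$;
\item[(b)] every triangular group on $\R n$ does so;
\item[(c)] $M$ is stably parallelizable.
\end{description}
For an arbitrary compact $M$, if one of these conditions holds for
some finite cover, then all three hold for some finite cover.
Condition {\rm(a)} holds for all $n$-manifolds if and only if $n\le3$.
\end{corollary}

\begin{proof}
Theorem \ref{th:main} gives (c)$\Rightarrow$(b)$\Rightarrow$(a). Real
line bundles are trivial if $H^1(M;\ZZ/2)=0$, and they always become
trivial on a finite cover. So Theorem \ref{th:converse} gives the
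remaining implication in both settings. Manifolds of dimension at most
$3$ are split. For $n\ge4$, the product of $\CC P^2$ and an
$(n-4)$-torus has a nonzero rational Pontryagin class, which a sum of
real line bundles cannot have.
\end{proof}

The case $n=2$ of Theorem \ref{th:main} proves Hirsch's conjecture for
surfaces without boundary. We do not settle the case where $TM$ is
stably a sum of line bundles but $M$ is not split. Nor do we decide
whether a fixed supersoluble group acts on all manifolds of
sufficiently large dimension.

\begin{example}
Let $N$ be a simply connected nilpotent group and $H$ a closed
connected subgroup of codimension $n$. In Malcev coordinates the
action of $N$ on $N/H$ is triangular \cite[\S1.2]{CG90}. Hence every
compact split $n$-manifold is an analytic equivariant compactification
of finitely many copies of $N/H$.

The algebra $\ca J_n$ has derived length $n+1$, and so do its large
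finite dimensional subalgebras. This is the greatest length that the
theorem of Epstein and Thurston \cite{ET79} allows in dimension $n$.
Their bound is therefore attained by analytic actions on every split
manifold.

In Theorem \ref{th:main} one cannot take for $G$ an arbitrary solvable
group of affine maps. The group of proper motions of the plane has no
effective analytic action on a compact surface of negative Euler
characteristic \cite{Tu03,Hi10}.
\end{example}

To prove Theorem \ref{th:main}, we construct a periodic action of
$\ca G$ on $\R{n+1}$ that commutes with a vector field $E$. Every
immersed hypersurface transverse to $E$ inherits an analytic structure
and an analytic action. We arrange that $E$ crosses the hyperplanes of
a cubical grid in alternating directions, and we show that a
hypersurface of small curvature can then be replaced by a
diffeomorphic ``staircase'' transverse to $E$. The use of immersions,
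and the idea of contracting the group along an extra coordinate, have
precedents in \cite{Hi11}. Cubical approximations of hypersurfaces
were used for a different purpose by Boege, Hinojosa and Verjovsky
\cite{BHV}.

\section*{Proof of Theorem \ref{th:main}}

We first record the fact used for Corollary \ref{th:cor1}. It is a
form of the nilshadow construction of Auslander and Green \cite{AG66}.

\begin{lemma}\label{th:shadow}
A simply connected supersoluble group $G$ of dimension $k$ is
isomorphic to a simply transitive triangular group on $\R k$.
\end{lemma}

\begin{proof}
Fix a full flag of ideals, and let $\ca G=\bigoplus\ca G_\alpha$ be
the root decomposition for a Cartan subalgebra $\ca C$. The roots are
the restrictions to $\ca C$ of the characters by which $\ca G$ acts on
the successive quotients of the flag. Since
$\ca G=\ca C+[\ca G,\ca G]$, each root extends uniquely to a character
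of $\ca G$. Let $\sigma(X)$ be the derivation that multiplies
$\ca G_\alpha$ by $\alpha(X)$, and put $\ca D=\sigma(\ca G)$.

The subspace $\ca N=\{X-\sigma(X)\}$ of $\ca G\rtimes\ca D$ contains
the derived algebra, which is $[\ca G,\ca G]$. So $\ca N$ is an ideal,
complementary to $\ca D$. It acts by zero on the quotients of the
flag, hence it is nilpotent. Now
$\ca G\rtimes\ca D=\ca N\rtimes\ca D$ acts on the simply connected
group $N$ by left translations and automorphisms. Take exponential
coordinates for a basis of $\ca D$-eigenvectors adapted to the lower
central series. By the Campbell--Hausdorff formula the vector fields
of this action have the form (\ref{eq:tri}). The isotropy algebras are
the conjugates of $\ca D$, and the ideal $\ca G$ is complementary to
all of them. Thus the orbit map $G\to N\approx\R k$ is a covering, and
so it is bijective.
\end{proof}

Now let $\ca G\subset\ca J_n$ be finite dimensional. Give
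$x_1,\dots,x_n$ positive weights, increasing so fast that for all
$X\in\ca G$ the weighted degree of $p_i$ is at most the weight of
$x_i$. The fields (\ref{eq:tri}) satisfying these bounds form a finite
dimensional Lie algebra. Replacing $\ca G$ by it, we may assume that
$\p_1,\dots,\p_n\in\ca G$.

Let $u_0,\dots,u_n$ be the coordinates of $\R{n+1}$, and let
$\Gamma=\{\pm1\}^{n+1}$ act by changing their signs. The hyperplanes
$u_i\in\pi\ZZ$ are called {\em walls}, and $\Omega$ denotes the
complement of their union. A function or vector field is {\em
symmetric} if it is invariant under $\Gamma$ and under the
translations in $2\pi\ZZ^{n+1}$.

\begin{proposition}\label{th:model}
There are an action of $\ca G$ on $\R{n+1}$, a vector field $E$ that
commutes with it, and a map $x\co\Omega\to\R n$, all analytic and
symmetric, such that:
\begin{description}
\item[(a)] $E$ and the fields of the action are tangent to the walls;
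\item[(b)] $x$ is a $\ca G$-equivariant submersion, and $E$ spans the
kernel of $dx$;
\item[(c)] for $0\le i\le n$, we have $\sin u_i\cdot Eu_i>0$ wherever
$\cos u_i=0$.
\end{description}
\end{proposition}

\begin{proof}
We work first in coordinates $\theta_0,\dots,\theta_n$, with walls
$\theta_i\in\pi\ZZ$. For positive integers $a_{ij}$ to be chosen, put
\[
q_i=\prod_{0\le j<i}(\sin\theta_j)^{2a_{ij}},\qquad
x_i=\frac{\cos\theta_i}{q_i\sin^2\theta_i}\qquad(1\le i\le n).
\]
The derivative of $\cos\theta/\sin^2\theta$ is
$-(1+\cos^2\theta)/\sin^3\theta$. Hence $(\theta_0,x_1,\dots,x_n)$ is
a coordinate system on each component of $\Omega$. In these
coordinates let $X\in\ca G$ act by formula (\ref{eq:tri}), with
$X\theta_0=0$, and define $E$ by $E\theta_0=\sin\theta_0$, $Ex_i=0$.
The bracket relations and (b) then hold on $\Omega$.

Let $V$ be one of these fields, and write
$V\theta_j=b_j\sin\theta_j$. Thus $b_0=0$ for $V\in\ca G$, while for
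$V=E$ we have $b_0=1$ and we set $c_i=p_i=0$. Applying $V$ to the
identity $\cos\theta_i/\sin^2\theta_i=q_ix_i$ gives
\begin{equation}\label{eq:rec}
-(1+\cos^2\theta_i)\,b_i=
\Bigl(c_i+2\sum_{0\le j<i}a_{ij}b_j\cos\theta_j\Bigr)\cos\theta_i
+q_ip_i\sin^2\theta_i .
\end{equation}
Choose the $a_{ij}$ by induction on $i$, so large that for every
$X\in\ca G$ the function $q_i\,p_i(x_1,\dots,x_{i-1})$ is a polynomial
in $\cos\theta_0,\dots,\cos\theta_{i-1}$. By (\ref{eq:rec}), every
$b_i$ extends to a symmetric analytic function on $\R{n+1}$. So the
fields extend analytically and satisfy (a).

For $V=E$, equation (\ref{eq:rec}) shows inductively that
$b_i=-k_i\cos\theta_0\cos\theta_i$ for $i\ge1$, where
\[
k_i=\frac{2}{1+\cos^2\theta_i}
\Bigl(a_{i0}-\sum_{1\le j<i}a_{ij}k_j\cos^2\theta_j\Bigr).
\]
The $k_j$ are bounded. At step $i$ of the induction we choose $a_{i0}$
last, and so large that $k_i>0$ everywhere. Then
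\[
E\theta_0=\sin\theta_0,\qquad
E\theta_i=-\tfrac12k_i\cos\theta_0\sin2\theta_i\quad(i\ge1).
\]

Define the coordinates $u$ by
\[
\theta_0=u_0,\qquad\theta_i=u_i+\tfrac\pi4\cos u_0\sin u_i\quad(i\ge1).
\]
Since $\pi/4<1$, this is an analytic diffeomorphism of $\R{n+1}$. It
preserves each wall and commutes with $\Gamma$ and $2\pi\ZZ^{n+1}$.
Property (c) is clear for $i=0$. Suppose that $i\ge1$ and
$\cos u_i=0$, and put $\epsilon=\sin u_i=\pm1$ and $\gamma=\cos u_0$.
At such a point
\[
\sin2\theta_i=-\epsilon\sin(\pi\gamma/2),\qquad
E\theta_i=Eu_i-\tfrac\pi4\epsilon(1-\gamma^2).
\]
Therefore
\[
\epsilon\,Eu_i=\tfrac12k_i\,\gamma\sin(\pi\gamma/2)
+\tfrac\pi4(1-\gamma^2)>0 .\qedhere
\]
\end{proof}

We turn to $M$. The bundle
$\xi=TM\oplus\RR=L_0\oplus\dots\oplus L_n$ is associated to a
principal $\Gamma$-bundle $\w M\to M$, where $\w M$ may be
disconnected. So $\xi$ has a flat connection $\nabla$, and its
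sections are the equivariant maps $\w M\to\R{n+1}$.

\begin{lemma}\label{th:imm}
There is a smooth equivariant immersion $s\co\w M\to\R{n+1}$ whose
induced metric is complete and whose second fundamental form is
bounded. It has an equivariant unit normal field $\nu$.
\end{lemma}

\begin{proof}
A section $s$ of $\xi$ is an immersion when $\nabla s\co TM\to\xi$ is
injective. We use the Smale--Hirsch theorem \cite{Hi59} in the
following form. If $\xi$ is a flat bundle of rank greater than $n$
over an $n$-manifold, and some monomorphism from the tangent bundle to
$\xi$ agrees with $\nabla s_0$ near a closed set $C$, then there is an
immersion that agrees with $s_0$ near $C$. This is the relative
$h$-principle for an open ample relation \cite[Chapter 18]{EM02}.
Taking $C$ empty gives an immersion $s$. The normal bundle of any such
immersion is $\det\xi\otimes\det TM$, which is trivial. This proves
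the lemma for compact $M$.

If $M$ is not compact, cut it along regular levels $N_1,N_2,\dots$ of
a proper function into compact pieces $M_1,M_2,\dots$, with $M_j$
lying between $N_{j-1}$ and $N_j$. Use a collar to identify a
neighborhood of $N_j$ with a neighborhood of $N_j\times0$ in
$N_j\times\RR$, with $M_{j+1}$ on the positive side, and pull back
$\xi|N_j$ to $N_j\times\RR$. There is an immersion $\sigma_j$ of
$N_j\times\RR$ such that
\[
\sigma_j=s\ \text{ near }N_j\times0,\qquad
\sigma_j(y,t+1)=2\sigma_j(y,t).
\]
Indeed, the derivatives so prescribed at $t=0$ and $t=1$ are joined by
the monomorphisms $(1+t)\nabla s|_{N_j}$, and the relative theorem
applies.

Insert a cylinder $N_j\times[0,m_j]$ between $M_j$ and $M_{j+1}$, with
$m_j$ a positive integer. This does not change $M$ or $\w M$ up to
diffeomorphism. Put $\Lambda_1=1$ and
$\Lambda_{j+1}=2^{m_j}\Lambda_j$. The maps $\Lambda_js$ on $M_j$ and
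$\Lambda_j\sigma_j$ on the $j$th cylinder fit together to form an
immersion. For $j\ge2$, choose $m_{j-1}$ so large that the second
fundamental forms of $\Lambda_js|M_j$ and of
$\Lambda_j\sigma_j|N_j\times[0,\infty)$ have norm at most $1$, and
that every path across $M_j$ has length at least $1$. The resulting
immersion has the required properties.
\end{proof}

Set
\[
\ell=\pi\sqrt{n+1},\qquad\kappa=\frac1{2\sqrt{n+1}},\qquad
U=\w M\times(-7\ell,7\ell),
\]
and define $\Phi\co U\to\R{n+1}$ and $f\co U\to\RR$ by
\[
\Phi(p,t)=\lambda s(p)+t\nu(p),\qquad f(p,t)=t .
\]
The principal curvatures of $\lambda s$ are $O(1/\lambda)$. So for
large $\lambda$ the equivariant map $\Phi$ is a local diffeomorphism,
and in the flat metric that it induces,
\begin{equation}\label{eq:slow}
|df|=1,\qquad|\operatorname{Hess}f|\le\kappa/2\ell .
\end{equation}
Moreover the sets $\{|f|\le r\}$ with $r<7\ell$ are complete. Hence
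$\Phi$ maps the closed ball of radius $r$ about a point $q$
diffeomorphically onto a Euclidean ball whenever $|f(q)|+r<7\ell$. By
means of $\Phi$ we transfer to $U$ the analytic structure, the
functions $u_i$, the walls, and the objects of Proposition
\ref{th:model}.

\begin{proposition}\label{th:stair}
There is a smooth $\Gamma$-invariant hypersurface
$\w\Sigma\subset\{|f|<3\ell\}$, closed in $U$, that is transverse to
$E$ and equivariantly diffeomorphic to $\w M\times0$. The
diffeomorphism moves points by a distance bounded independently of
$\lambda$.
\end{proposition}

\begin{proof}
By Proposition \ref{th:model}(c) and periodicity, there is
$\eta\in(0,\pi/2)$ such that $\sin u_i\cdot Eu_i>0$ whenever $u_i$ is
within $\eta$ of $\pi/2+\pi\ZZ$. Choose a smooth even function
$\phi\co\RR\to[0,1]$ that is nonincreasing on $[0,\infty)$, vanishes
on $[\pi/2+\eta,\infty)$, and satisfies $\phi(t)+\phi(\pi-t)=1$ on
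$[0,\pi]$. Its translates by $\pi\ZZ$ form a partition of unity.

For $m\in\ZZ^{n+1}$ let
\[
S(m)=\{m'\in(2\ZZ)^{n+1}:|m'_i-m_i|\le1\text{ for all }i\}.
\]
Near a point where $|f|<5\ell$, identify $U$ with $\R{n+1}$ by $\Phi$
and define
\[
F(m)=\min_{m'\in S(m)}f(\pi m'),\qquad
g(u)=\sum_mF(m)\prod_{i=0}^n\phi(u_i-\pi m_i).
\]
The value $g(u)$ involves $f$ only on the cube $Q(u)$ with center $u$
and side $4\pi$, which lies in the ball of radius $2\ell$ about $u$.
So $g$ is a well defined smooth function on $\{|f|<5\ell\}$. It is
$\Gamma$-invariant, it satisfies $|g-f|\le2\ell$, and $|dg|$ is
bounded independently of $\lambda$.

Let $e_i$ be the $i$th basis vector. If $m_i$ is even, then
$S(m\pm e_i)=S(m)\cup(S(m)\pm2e_i)$. This has two consequences:
\begin{description}
\item[(i)] if $m_i$ is even, then $F(m\pm e_i)\le F(m)$;
\item[(ii)] where $f$ is increasing in $u_i$, $F$ is nondecreasing in
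$m_i$; and where $f$ is decreasing in $u_i$, $F$ is nonincreasing in
$m_i$.
\end{description}
For (ii), suppose that $f$ is increasing in $u_i$ and $m_i$ is even.
Then $F(m+e_i)=F(m)$, and $F(m-e_i)\le F(m)$ by (i). The decreasing
case is the mirror image.

For $\pi l\le u_i\le\pi(l+1)$ with $l\in\ZZ$, we have
\begin{equation}\label{eq:dg}
\frac{\p g}{\p u_i}=\phi'(u_i-\pi l-\pi)
\sum_{m:\,m_i=l}\bigl(F(m+e_i)-F(m)\bigr)
\prod_{j\ne i}\phi(u_j-\pi m_j).
\end{equation}
The first factor is nonnegative. Where it is nonzero, $u_i$ is within
$\eta$ of $\pi l+\pi/2$, so $Eu_i$ has the sign of $(-1)^l$. By (i),
the differences in the sum are zero or have the opposite sign. Thus
$Eu_i\cdot\p g/\p u_i<0$ unless $\p g/\p u_i=0$. It follows that
$Eg<0$ wherever $dg\ne0$. Choose a regular value $c\in(-\ell,\ell)$ of
$g$, and put $\w\Sigma=g^{-1}(c)$. This is an invariant hypersurface,
transverse to $E$, contained in $\{|f|<3\ell\}$ and closed in $U$.

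To identify $\w\Sigma$, take a smooth odd function $\psi$ that
vanishes on $[0,\kappa]$ and is positive on $(\kappa,\infty)$, and put
\[
\zeta_0=\sum_{i=0}^n\psi\Bigl(\frac{\p f}{\p u_i}\Bigr)\frac{\p}{\p u_i}.
\]
This field is bounded and $\Gamma$-invariant. Since $|df|=1$, at each
point some partial derivative of $f$ has absolute value at least
$2\kappa$. So $\zeta_0f$ has a positive lower bound. If the $i$th
coefficient of $\zeta_0$ is nonzero at $u$, then by (\ref{eq:slow})
the derivative $\p f/\p u_i$ has the sign of that coefficient
throughout $Q(u)$. By (ii) and (\ref{eq:dg}), $\p g/\p u_i$ is zero at
$u$ or has the same sign. Hence $\zeta_0g\ge0$.

Let $\zeta=\zeta_0+\beta\operatorname{grad}g$, with the constant
$\beta>0$ so small that $\zeta f$ still has a positive lower bound.
Then $\zeta g\ge0$ everywhere, and $\zeta g>0$ on $\w\Sigma$. By
completeness, each trajectory of $\zeta$ in $\{|f|\le4\ell\}$ runs
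from $f=-4\ell$, where $g<c$, to $f=4\ell$, where $g>c$. Its length is
bounded independently of $\lambda$. It meets each of $\w\Sigma$ and
$\{f=0\}$ transversely and exactly once. Projection along these
trajectories is the required diffeomorphism.
\end{proof}

We can now finish the proof of Theorem \ref{th:main}. Near a point of
$\w\Sigma$, choose analytic coordinates $(y_1,\dots,y_n,\tau)$ on $U$
with $E=\p/\p\tau$. By transversality, $y=(y_1,\dots,y_n)$ restricts
to a chart of $\w\Sigma$. Any two such charts are analytically
related, so they give $\w\Sigma$ an analytic structure compatible with
its smooth structure.

For $X\in\ca G$, let $\bar X$ be the vector field on $\w\Sigma$
obtained by projecting $X$ along $E$. Then $\bar Xy_j=Xy_j$, and this
is an analytic function of $y$ alone because $[E,X]=0$. Therefore
$\bar X$ is analytic, and $X\mapsto\bar X$ is a homomorphism of Lie
algebras.

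Since $E$ is tangent to the walls, $\w\Sigma$ is transverse to the
walls and to all their intersections. So the walls cut out a
hypersurface with normal crossings in $\w\Sigma$. Its complement is
dense, and the components of the complement form a locally finite
family. Each component lies in a compact cube of side $\pi$ in $U$.
The fields $\bar X$ are tangent to the walls, so each of their
trajectories also stays in such a cube. Hence they are complete.

All of this is $\Gamma$-invariant, and $\Gamma$ acts freely on
$\w\Sigma$. So it descends to the analytic manifold
$\Sigma=\w\Sigma/\Gamma$, which is diffeomorphic to $M$. Let $O$ be a
component of the complement of the walls in $\Sigma$. By Proposition
\ref{th:model}(b), $x\co O\to\R n$ is an equivariant analytic local
diffeomorphism. The complete commuting fields $\bar\p_i$ satisfy
$\bar\p_ix_j=\delta_{ij}$. They generate an action of $\R n$ on $O$
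that has open orbits, hence is transitive, and $x$ carries it to the
action by translations. Thus $x\co O\to\R n$ is bijective.

By Palais \cite{Pa57}, the action of $\ca G$ on $\Sigma$ integrates to
an analytic action of the universal covering group of $G$. An element
of that group acts trivially on $\Sigma$ exactly when it acts
trivially on $\R n$. So we have an effective analytic action of $G$.
By the theorem of Morrey and Grauert \cite{Gr58}, the diffeomorphism
$\Sigma\to M$ can be approximated by analytic ones, and we use one of
these to move the action to $M$. If $M$ is compact, there are finitely
many sets $O$. By Proposition \ref{th:stair}, their images have
diameter $O(1/\lambda)$ in a fixed metric on $M$. \qed

\section*{Proof of Theorem \ref{th:converse}}

The Lie algebra $\ca B$ of $B_n$ has the {\em standard basis}
consisting of the $\p_i$ and the $x_j\p_i$ with $j\le i$. Let $\ca A$
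be the abelian subalgebra spanned by the $x_i\p_i$. Each standard
basis element is an eigenvector of $\operatorname{ad}\ca A$ with a
real weight. We identify $\ca B$ with an algebra of analytic vector
fields on $M$. A {\em meromorphic} function is one that is locally a
quotient of real analytic functions.

\begin{lemma}\label{th:eigen}
There are nonzero meromorphic functions $f$ on $M$ satisfying
$Af=\alpha_f(A)f$ for all $A\in\ca A$, whose weights $\alpha_f$ are
real and span $\ca A^*$.
\end{lemma}

\begin{proof}
Put $Z=\p_n$. A nonzero ideal of $\ca B$ contains a nonzero element
$v=\sum v_j\p_j$, as one sees by bracketing with the $\p_j$. Since
$[v,x_j\p_n]=v_jZ$, the ideal contains $Z$.

The elements $Z$, $\p_j$ and $x_j\p_n$ with $j<n$ span a Heisenberg
algebra $\ca H$ of dimension $2n-1$ with center $\RR Z$. Take $p\in M$
with $Z(p)\ne0$. The isotropy algebra of $p$ in $\ca H$ does not
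contain $Z$. So it is abelian, and it projects injectively to an
isotropic subspace of the symplectic space $\ca H/\RR Z$. Its
dimension is therefore at most $n-1$. Hence there are standard basis
elements $Y_1,\dots,Y_n\in\ca H$ that are independent at $p$.

By Cramer's rule, each $Y\in\ca B$ can be written as
$Y=\sum_kf_k^YY_k$ with meromorphic coefficients. Expanding $[X,Y]$
gives
\begin{equation}\label{eq:coef}
Xf_k^Y=f_k^{[X,Y]}-\sum_lf_l^Yf_k^{[X,Y_l]}\qquad(X,Y\in\ca B).
\end{equation}
Thus $\ca B$ acts by derivations on the algebra generated by the
$f_k^Y$. For $Y=x_n\p_n$, formula (\ref{eq:coef}) reads
$Zf_k^Y=f_k^Z$, which is nonzero for some $k$. The kernel of this
representation is an ideal not containing $Z$, so it is zero.

When $Y$ is a standard basis element, (\ref{eq:coef}) shows that
$f_k^Y$ is zero or an eigenfunction of $\ca A$ with real weight. An
element of $\ca A$ annihilated by all these weights lies in the
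kernel, and so it vanishes.
\end{proof}

The next lemma says that the singularities of $\ca A$ are
nondegenerate and hyperbolic in the sense of Zung and Minh
\cite{ZM14}. We also borrow from them the idea of labeling each
singular hypersurface by an element of $\ca A$.

\begin{lemma}\label{th:normal}
Each $p\in M$ is the center of analytic coordinates
$(y_1,\dots,y_{n-d},t_1,\dots,t_d)$ in which $\ca A$ is spanned by the
fields $\p/\p y_i$ and $t_j\,\p/\p t_j$.
\end{lemma}

\begin{proof}
Let $\ca A_p$ be the isotropy algebra of $p$ in $\ca A$, and let $d$
be its dimension. Choose coordinates $(y,t)$ centered at $p$ in which
a complement to $\ca A_p$ is spanned by the $\p/\p y_i$. Each
$A\in\ca A_p$ then has the form
\[
A=a(t)\cdot\p/\p y+b(t)\cdot\p/\p t,\qquad a(0)=0,\quad b(0)=0 .
\]
The matrices $Db(0)$ commute. Their eigenvalues are given by complex
valued linear forms $\mu_1,\dots,\mu_d$ on $\ca A_p$.

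We claim that each $\alpha_f|\ca A_p$ is an integer combination of the
$\mu_j$. Choose complex linear coordinates $z_1,\dots,z_n$ such that,
for $A\in\ca A_p$, the linear part of $Az_i$ is $\mu'_i(A)z_i$ plus a
combination of the $z_j$ with $j>i$. Each $\mu'_i$ is zero or one of
the $\mu_j$. Order the monomials by increasing degree. Within a given
degree, let $z^k$ precede $z^l$ if the first nonzero entry of $k-l$ is
positive. This order is compatible with multiplication, and $Az^k$ is
$\langle k,\mu'(A)\rangle z^k$ plus later terms. Write $f=P/Q$ near
$p$, and let $z^k$ and $z^l$ be the first monomials occurring in $P$
and $Q$. Comparing coefficients of $z^{k+l}$ in
\[
Q\cdot AP-P\cdot AQ=\alpha_f(A)\,PQ
\]
gives $\alpha_f(A)=\langle k-l,\mu'(A)\rangle$. This proves the claim.

By Lemma \ref{th:eigen}, some $d$ of the forms $\alpha_f|\ca A_p$ are
a basis of $\ca A_p^*$. The integer matrix expressing them in terms of
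the $\mu_j$ must be nonsingular. So the $\mu_j$ are real and form a
basis of $\ca A_p^*$. In particular they are distinct, and the
matrices $Db(0)$ are simultaneously diagonalizable over $\RR$.

Let $R\in\ca A_p$ be the element with all $\mu_j(R)=1$. For this
element $Db(0)$ is the identity. By Poincar\'e's linearization theorem
we can change the coordinates $t$ so that $b(t)=t$. Replacing $y$ by
$y-\int_0^1a(rt)\,dr/r$, we obtain $R=\sum t_j\,\p/\p t_j$, while the
fields $\p/\p y_i$ are unchanged. Every $A\in\ca A_p$ commutes with
$R$, so now its coefficient $a$ is zero and its coefficient $b$ is
linear. A linear change of $t$ completes the proof.
\end{proof}

For $A\in\ca A$, let $D_A$ be the set of zeros of $A$ at which its
eigenvalues are $1,0,\dots,0$. This set meets a chart of Lemma
\ref{th:normal} only if $A$ is one of the fields $t_j\,\p/\p t_j$
there, and then it is given by $t_j=0$. So $D_A$ is a closed embedded
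hypersurface. By compactness, it is nonempty for only finitely many
elements $A_1,\dots,A_r$.

Let $L_a$ be a line bundle with a smooth section $s_a$ that vanishes
transversely, exactly along $D_{A_a}$. Then $A_a/s_a$ is a smooth
bundle map $L_a\to TM$. In imitation of the Euler sequence of a toric
variety, consider the map
\[
(M\times\ca A)\oplus L_1\oplus\dots\oplus L_r\to TM,\qquad
(A,v_1,\dots,v_r)\mapsto A+\sum_a(A_a/s_a)(v_a).
\]
At the center of a chart its image contains all the $\p/\p y_i$ and
$\p/\p t_j$, so it is surjective. Its kernel has rank $r$ and contains
the $r$ sections $(-A_a,0,\dots,s_a,\dots,0)$. These are independent
at each point $p$, because the $A_a$ with $s_a(p)=0$ are independent
in $\ca A$. Therefore
\[
TM\oplus\R r\approx\R n\oplus L_1\oplus\dots\oplus L_r .
\]

It remains to find a fixed point. Let $K$ be a minimal nonempty closed
$B_n$-invariant set. By Lemma \ref{th:normal}, an $\ca A$-orbit of
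least dimension in $K$ is closed, and one of greatest dimension is
open in $K$.

Let $p$ lie in an $\ca A$-orbit of least dimension in $K$, and suppose
that this dimension is positive. The orbit is then a torus, so some
$A\in\ca A\setminus\ca A_p$ satisfies $(\exp A)(p)=p$. Since $\exp A$
commutes with $\ca A$, it has the form
$(y,t)\mapsto(y,\delta_1t_1,\dots,\delta_dt_d)$ in the chart at $p$.
Hence $\exp2A$ agrees near $p$ with $\exp A'$ for some
$A'\in\ca A_p$. By analyticity and effectiveness $2A=A'$, a
contradiction. So $\ca A$ fixes $p$.

The $B_n$-orbit of $p$ is dense in $K$. It therefore contains an
$\ca A$-orbit that is open in $K$, and so it is itself open in $K$. By
minimality it equals $K$. Now $B_n=N\cdot\exp\ca A$, where $N$ is the
unipotent subgroup, and thus $K\approx N/N_p$. The isotropy group
$N_p$ is normalized by $\exp\ca A$, which contains a one-parameter
group that contracts $N$ to the identity. Hence $N_p$ is connected,
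and $N/N_p$ is a Euclidean space. Being compact, it is a single point.
\qed

\end{document}
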